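\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbf C}}
\newcommand{\BP}{{\mathbf P}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\blambda}{{\boldsymbol\lambda}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\oS}{\overline{\mathcal S}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[Parabolic $\phi$-connections and Okamoto--Painlev\'e pairs]
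{Moduli of stable parabolic $\phi$-connections and
Okamoto--Painlev\'e pairs of type $D_4^{(1)}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inaba, Iwasaki and Saito identified the family of moduli spaces of stable
parabolic $\phi$-connections of rank $2$ and degree $-1$ on $\BP^1$ with four
poles with the family of Okamoto--Painlev\'e pairs of type $D_4^{(1)}$.
We give a short proof of their theorem, for all local exponents. It rests on
one normal form, valid over any base and for every rank of $\phi$. In this
form the parabolic conditions are the equations of the blowings-up, and
$\det\phi$ is the equation of the anti-canonical divisor. We also correct a
labelling that determines the order of the blowings-up.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{IIS1}, Inaba, Iwasaki and Saito realized the phase space of the sixth
Painlev\'e equation as a moduli space of stable parabolic connections. They
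compactified it by allowing operators $\nabla$ between two bundles $E_1,E_2$
whose symbol $\phi:E_1\to E_2$ may degenerate. The main theorem of the sequel,
\cite[Theorem 4.1]{IIS2}, describes this compactification for four poles. It is
Okamoto's family \cite{O} of eight-point blowings-up of the Hirzebruch surface
$\Sigma_2$, and the equation $\wedge^2\phi=0$ cuts out the anti-canonical divisor
$2D_0+D_1+\dots+D_4$.

The proof in \cite{IIS2} starts from the projective moduli scheme of
\cite{IIS1} and maps it to $\Sigma_2$. It classifies the boundary points by the
rank of $\phi$, proves smoothness by lifting over Artinian rings, and applies
Zariski's Main Theorem. It then determines the exceptional fibers, using a
second moduli space when two exponents coincide. A further computation gives the
multiplicities of the boundary.

The purpose of this paper is to replace these steps by one observation. Every
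family of stable objects can locally be written on $\cO\oplus\cO(-1)$ as
\[
 \phi=\begin{pmatrix} sh&0\\0&h\end{pmatrix},\qquad
 \nabla=\phi\,d+\begin{pmatrix} sp&w\\u&-p\end{pmatrix},
\]
and the theorem can be read from these matrices:
\begin{itemize}
\item the entries $(u,p,h)$ are homogeneous coordinates on $\Sigma_2$;
\item the two rows of the parabolic condition at $t_i$ are the equations of
the two blowings-up over $t_i$;
\item $\det\phi=sh^2$, where $h=0$ defines $D_0$ and $s=0$ defines
$D_1+\dots+D_4$.
\end{itemize}
Thus Okamoto's family represents the moduli functor. The existence,
projectivity and smoothness of the moduli space are consequences, and special
exponents need no separate treatment. We assume no result of \cite{IIS1} or
\cite{IIS2}.

Let us indicate what comes from earlier work. The map to $\Sigma_2$ is that of
\cite[\S4.2]{IIS2}, and so are the destabilizing pairs in the first half of
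Proposition \ref{prop:stable}. Equation (\ref{eq:det}) occurs in the smoothness
proof of \cite{IIS2}; our main step is to solve it over an arbitrary base. The
open part, where $\phi$ is invertible, was described for generic exponents by
Arinkin and Lysenko \cite{AL}. For $s=h=1$ our matrices are the familiar ones
for connections; see \cite[\S4]{L} and \cite{KS} for explicit constructions in
that setting. Matsumoto \cite{M} uses normal forms of $\phi$-connections to
prove a rank three analogue. As in \cite{IIS2}, he first proves smoothness and
then identifies a morphism as a blowing-up.

One label in \cite{IIS2} has to be changed. With the signs $\lambda_i^\pm$
fixed in \cite[\S4.4]{IIS2}, the points labelled $-$ must be blown up first,
whereas \cite[\S4.1]{IIS2} begins with those labelled $+$. This does not affect
any individual surface, but it does affect the family
(Proposition \ref{prop:order}).

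The paper is organized as follows. In \S\ref{sec:op} we write local equations
for Okamoto's family, and in \S\ref{sec:review} we recall the moduli problem.
The theorem is stated and proved in \S\ref{sec:main}. In \S\ref{sec:compl},
which that proof does not use, we discuss the uniqueness of the anti-canonical
divisor and the order of the blowings-up.

All schemes are locally noetherian over $\C$.

\section{Okamoto--Painlev\'e pairs of type $D_4^{(1)}$}\label{sec:op}

\begin{Definition}[\cite{STT}, cf.\ \cite{S}]
A \emph{rational Okamoto--Painlev\'e pair} consists of a smooth projective
rational surface $S$ and a divisor $Y\in|-K_S|$ having intersection number zero
with each of its components. It has \emph{type $D_4^{(1)}$} if
$Y=2D_0+D_1+\dots+D_4$, where the $D_j$ are smooth rational $(-2)$-curves,
$D_1,\dots,D_4$ are disjoint, and $D_0\cdot D_i=1$ for $i\geq1$.
\end{Definition}

\subsection{The family of surfaces}
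Let $T_4$ be the space of quadruples $\bt=(t_1,\dots,t_4)$ of distinct points
of $\BP^1$, and let $\Lambda_4=\C^4$ have coordinates
$\blambda=(\lambda_1,\dots,\lambda_4)$. For a scheme $U$ over
$T_4\times\Lambda_4$, consider on $\BP^1_U$ the bundles
\[
 N=\Omega^1_{\BP^1_U/U}(t_1+\dots+t_4),\qquad L=\cO(-t_4),\qquad V=\cO\oplus L .
\]
The degree of $N$ is $2$. Put
\[
 \lambda_i^+=\lambda_i\quad(1\le i\le4),\qquad
 \lambda_i^-=-\lambda_i\quad(1\le i\le3),\qquad \lambda_4^-=1-\lambda_4 .
\]
The exterior derivative $d$ is a logarithmic connection on $\cO$, $L$ and $V$.
Its residue on $L$ at $t_i$ is $\lambda_i^++\lambda_i^-$.

Let $\Sigma\to\BP^1\times T_4\times\Lambda_4$ be the bundle of lines in
$N\oplus\cO$. It is a family of surfaces $\Sigma_2$, whose negative section
$D_0$ corresponds to the summand $N$. The residue identifies the divisor
$F_i\subset\Sigma$ over $t_i$ with $\BP^1\times T_4\times\Lambda_4$. Let
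$b_i^\pm\subset F_i$ be the section $[\lambda_i^\pm:1]$. Define
\[
 \oS\lra\Sigma
\]
by blowing up $b_1^-,\dots,b_4^-$, and then the strict transforms of
$b_1^+,\dots,b_4^+$. We write $D_0,D_1,\dots,D_4\subset\oS$ for the strict
transforms of $D_0,F_1,\dots,F_4$, and keep this notation on the fibers.

\subsection{Local equations}
Let $U=\Spec A$. We call a triple
\[
 (u,p,h)\in H^0(N\otimes L)\times H^0(N)\times A
\]
\emph{admissible} if $u$ is nonzero on every fiber, so that its zero scheme is a
section $q$ of $\BP^1_U\to U$, and $(p(q),h)$ vanishes nowhere on $U$. Such a
triple defines the $U$-valued point $(q,[p(q):h])$ of $\Sigma$. The sequence
\begin{equation}\label{eq:exact}
 0\lra H^0(L^{-1})\stackrel{u}{\lra}H^0(N)\lra H^0(q^*N)\lra0
\end{equation}
is exact. Hence every $U$-valued point of $\Sigma$ comes locally from an
admissible triple, and the triples defining the same point as $(u,p,h)$ are
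\begin{equation}\label{eq:equiv}
 (c_1u,\ c_2p-c_3u,\ c_2h),\qquad c_1,c_2\in A^\times,\quad c_3\in H^0(L^{-1}),
\end{equation}
each for exactly one choice of $(c_1,c_2,c_3)$.

By a \emph{chart} we mean an affine open set $W\subset\Sigma$, together with an
admissible triple $(u,p,h)$ defining the inclusion $W\to\Sigma$, trivializations
of the line bundles $t_j^*L$ on $W$, and an index $i$ such that
$W\cap F_j=\emptyset$ for $j\ne i$. Charts cover $\Sigma$. Let
$u_j,p_j\in\cO(W)$ be the residues of $u,p$ at $t_j$, and put
$p_j^\pm=p_j-\lambda_j^\pm h$. As subschemes of $W$,
\[
 D_0=\{h=0\},\qquad F_j=\{u_j=0\},\qquad b_j^\pm=\{u_j=p_j^\pm=0\}.
\]
In particular $u_j$ is a unit for $j\neq i$.

\begin{Lemma}\label{lem:chart}
Over a chart $W$, the scheme $\oS$ is the subscheme of
$W\times\BP^1_{[x:y]}\times\BP^1_{[s:v]}$ given by
\begin{equation}\label{eq:blow}
 u_ix=p_i^-y,\qquad s\,p_i^+x+vy=0 .
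\end{equation}
The divisor $D_i$ is $\{s=0\}$, and it maps isomorphically to $F_i$.
\end{Lemma}

\begin{proof}
If $f=g=0$ defines a smooth center of codimension two in a smooth variety, its
blowing-up is $\{fx=gy\}$. The strict transform of $\{f=0\}$ is $\{y=0\}$, which
maps isomorphically to $\{f=0\}$. Taking $(f,g)=(u_i,p_i^-)$ gives the first
equation. The strict transform of $b_i^+\subset F_i$ is its copy in
$\{y=0\}\cong F_i$, and so is defined by $y=p_i^+x=0$. The same rule applied to
this center gives the second equation and the assertion on $D_i$.
\end{proof}

\begin{Lemma}\label{lem:op}
The family $\oS\to T_4\times\Lambda_4$ is smooth and projective. Each fiber,
with $Y=2D_0+D_1+\dots+D_4$, is an Okamoto--Painlev\'e pair of type $D_4^{(1)}$.
\end{Lemma}

\begin{proof}
At each stage we blow up disjoint sections of a smooth projective family. This
gives a smooth projective family and commutes with passing to fibers. On
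$\Sigma_2$ the divisor $2D_0+\sum F_i$ is anti-canonical. Each center is a point
of multiplicity one on its current strict transform, so $Y$ is anti-canonical.
Each $F_i$ is blown up twice, away from $D_0$. Hence $D_0^2=D_i^2=-2$ and
$D_0\cdot D_i=1$, which gives $Y\cdot D_j=0$ for $0\le j\le4$.
\end{proof}

\section{Stable parabolic $\phi$-connections. A review}\label{sec:review}

We recall the definitions of \cite[\S3]{IIS2} for four poles, determinant
$(L,d)$ and $\beta_1=\beta_2=1$, which is the setting of the theorem.

\subsection{Parabolic $\phi$-connections}

\begin{Definition}\label{def:phi}
A \emph{parabolic $\phi$-connection} over $U$ consists of rank $2$ bundles
$E_1,E_2$ of degree $-1$ on $\BP^1_U$, a homomorphism $\phi:E_1\to E_2$, an
additive map $\nabla:E_1\to E_2\otimes N$, an isomorphism
$\varphi:\wedge^2E_2\to L$ and line subbundles $l_j\subset E_1|_{t_j}$, subject
to the following conditions on local sections:
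\begin{enumerate}
\item[(a)] $\nabla(fe)=\phi(e)\otimes df+f\nabla e$;
\item[(b)] $\varphi(\nabla e\wedge\phi e'+\phi e\wedge\nabla e')
 =d\,\varphi(\phi e\wedge\phi e')$;
\item[(c)] $(\res_{t_j}\nabla-\lambda_j\phi|_{t_j})\,l_j=0$ for $1\le j\le4$.
\end{enumerate}
An isomorphism is a pair of bundle isomorphisms respecting $\phi$, $\nabla$ and
the $l_j$, and respecting $\varphi$ up to a unit on $U$. A \emph{parabolic
connection} is the case $E_1=E_2$, $\phi=\mathrm{id}$.
\end{Definition}

Any two choices of $\varphi$ differ by a unit on $U$, and (b) does not depend
on the choice. We therefore omit $\varphi$.

\subsection{Stability}
Fix rational numbers $0\le\alpha'_1<\dots<\alpha'_8<1$ and an integer $\gamma$.
Put $\delta_j=\alpha'_{2j}-\alpha'_{2j-1}$, so that $\sum\delta_j<1$. Over an
algebraically closed field, call a pair of subbundles $G_k\subset E_k$
$(k=1,2)$ \emph{invariant} if $\phi G_1\subset G_2$ and
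$\nabla G_1\subset G_2\otimes N$. With $r_k=\rank G_k$, set
\begin{align*}
 \wt G_1&=\sum_{j=1}^4\bigl(\alpha'_{2j-1}r_1
   +\delta_j\dim(G_1|_{t_j}\cap l_j)\bigr),\\
 \mu(G_1,G_2)&=\frac{\deg G_1-4r_1+\wt G_1+\deg G_2-\gamma r_2}{r_1+r_2}.
\end{align*}

\begin{Definition}
A parabolic $\phi$-connection is \emph{stable} (resp.\ \emph{semistable}) if
\[
 \Delta(G_1,G_2):=(r_1+r_2)\bigl(\mu(G_1,G_2)-\mu(E_1,E_2)\bigr)
\]
is negative (resp.\ nonpositive) for all invariant pairs other than $(0,0)$ and
$(E_1,E_2)$. A parabolic connection on $E$ is \emph{$\balpha'/2$-stable} if
$\deg G+\frac12\wt G<\frac12(\deg E+\frac12\wt E)$, or equivalently
$\Delta(G,G)<0$, for all $\nabla$-invariant line subbundles $G$.
\end{Definition}

Expanding the definition, we get
\begin{equation}\label{eq:Delta}
 \Delta(G_1,G_2)=\sum_{k=1}^2\Bigl(\deg G_k+\frac{r_k}2\Bigr)
 +\varepsilon(G_1)+(r_1-r_2)\Gamma,
\end{equation}
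where
\[
 \varepsilon(G_1)=\sum_{j=1}^4\delta_j
   \Bigl(\dim(G_1|_{t_j}\cap l_j)-\frac{r_1}2\Bigr),\qquad
 \Gamma=\frac\gamma2-2+\frac14\sum_{j=1}^8\alpha'_j .
\]
Note that $|\varepsilon(G_1)|<\frac12$, and that $\varepsilon(G_1)=0$ unless
$r_1=1$.

\subsection{The moduli functor}
Let $\oM$ be the Zariski sheaf associated with the functor that sends $U$ to
the set of isomorphism classes of parabolic $\phi$-connections over $U$ with
stable geometric fibers. Twists by line bundles from $U$ are locally trivial,
so allowing them gives the same sheaf. A scheme representing $\oM$ is in
particular the coarse moduli scheme $\overline{M_4^{\balpha'}}(-1)$ of
\cite{IIS2}, and its fibers are the moduli spaces
$\overline{M_4^{\balpha'}}(\bt,\blambda,-1)$. The same applies to
$\balpha'/2$-stable parabolic connections and their moduli scheme
$M_4^{\balpha'/2}(-1)$.

\section{Explicit description of the moduli space}\label{sec:main}

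\subsection{Main Theorem}

\begin{Theorem}[{Inaba--Iwasaki--Saito, \cite[Theorem 4.1]{IIS2}}]\label{thm:main}
Assume that $\gamma\ge6$ and that $\delta_i<\sum_{j\ne i}\delta_j$ for
$1\le i\le4$.
\begin{enumerate}
\item The scheme $\oS$ represents $\oM$. Thus
$\overline{M_4^{\balpha'}}(-1)\cong\oS$ over $T_4\times\Lambda_4$.
\item If $\cY$ denotes the zero scheme of $\wedge^2\phi$, then
\[
 M_4^{\balpha'/2}(-1)=\overline{M_4^{\balpha'}}(-1)\setminus\cY .
\]
\item We have $\cY=2D_0+D_1+\dots+D_4$. For every $(\bt,\blambda)$, the divisor
$\cY_{(\bt,\blambda)}$ is anti-canonical, and
$(\overline{M_4^{\balpha'}}(\bt,\blambda,-1),\cY_{(\bt,\blambda)})$ is an
Okamoto--Painlev\'e pair of type $D_4^{(1)}$.
\end{enumerate}
\end{Theorem}

In \cite{IIS2} it is also assumed that the weights are small and that
semistability implies stability. We need neither assumption. Our hypotheses
give $\Gamma>1$ and, for a line subbundle $G\subset E_1$,
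\begin{equation}\label{eq:eps}
 \begin{aligned}
 \varepsilon(G)&>0&&\text{if $G$ contains at least three of the $l_j$},\\
 \varepsilon(G)&<0&&\text{if $G$ contains at most one of the $l_j$}.
 \end{aligned}
\end{equation}

\subsection{The normal form}
Consider a parabolic $\phi$-connection over $\Spec A$ with $E_1=E_2=V$.
Condition (a) says that $\nabla-\phi\,d$ is linear, so
\[
 \phi=\begin{pmatrix} f&g\\0&h\end{pmatrix},\qquad
 \nabla=\phi\,d+\begin{pmatrix} a&w\\u&-p\end{pmatrix},
\]
with $f,h\in A$, $g\in H^0(L^{-1})$, $a,p\in H^0(N)$, $u\in H^0(N\otimes L)$
and $w\in H^0(N\otimes L^{-1})$. Since $\det\phi\in A$, the terms with
derivatives in (b) cancel, and (b) becomes
\begin{equation}\label{eq:det}
 ah=fp+gu .
\end{equation}
We call $(u,p,h)$ the \emph{lower row}. An isomorphism replaces
$(\phi,\nabla,l_j)$ by $(\tau\phi\sigma,\tau\nabla\sigma,\sigma^{-1}l_j)$ for
automorphisms $\sigma,\tau$ of $V$. After moving a scalar from $\tau$ to
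$\sigma$, we may write
\[
 \sigma=\begin{pmatrix}c_1&c_3\\0&c_2\end{pmatrix},\qquad
 \tau=\begin{pmatrix}c_0&c\\0&1\end{pmatrix},
\]
with $c_0,c_1,c_2\in A^\times$ and $c,c_3\in H^0(L^{-1})$. Neither $\tau$ nor
the term $\phi\,d\sigma$ affects the lower row. Therefore \emph{the lower row
changes exactly by the rule} (\ref{eq:equiv}).

\begin{Lemma}\label{lem:normal}
An object with admissible lower row $(u,p,h)$ is isomorphic to one of the form
\begin{equation}\label{eq:normal}
 \phi=\begin{pmatrix} sh&0\\0&h\end{pmatrix},\qquad
 \nabla=\phi\,d+\begin{pmatrix} sp&w\\u&-p\end{pmatrix},\qquad s\in A .
\end{equation}
Two objects of this form with the same admissible lower row are isomorphic if
and only if their lines $l_j$ agree and their pairs $(s,w)$ differ by a factor
in $A^\times$.
\end{Lemma}

\begin{proof}
Restricting (\ref{eq:det}) to $q$ gives $a(q)h=fp(q)$. As $(p(q),h)$ vanishes
nowhere, $(a(q),f)=s\,(p(q),h)$ for a unique $s\in A$. By (\ref{eq:exact}),
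$a-sp=ku$ for a unique $k\in H^0(L^{-1})$. Now (\ref{eq:det}) reads
$(kh-g)u=0$, and $u$ is not a zero divisor. Thus
\[
 (f,g,a)=(sh,\ kh,\ sp+ku).
\]
By the uniqueness in (\ref{eq:equiv}), an isomorphism preserves the lower row
if and only if $\sigma=1$. It then fixes the $l_j$, and $\tau$ acts by
\[
 (s,k,w)\longmapsto(c_0s,\ c_0k+c,\ c_0w-cp).
\]
So we can make $k=0$, and the only remaining freedom is $c_0$.
\end{proof}

Conversely, (\ref{eq:normal}) satisfies (a) and (b) for all $s$ and $w$.
Trivialize $t_j^*L$, denote residues at $t_j$ by the subscript $j$, and put
$p_j^\pm=p_j-\lambda_j^\pm h$ as before. Since $d$ has residue
$\lambda_j^++\lambda_j^-$ on $L$, we find
\begin{equation}\label{eq:res}
 \res_{t_j}\nabla-\lambda_j\phi|_{t_j}
 =\begin{pmatrix} s\,p_j^+&w_j\\u_j&-p_j^-\end{pmatrix}.
\end{equation}

\subsection{Stability in terms of the normal form}

\begin{Proposition}\label{prop:stable}
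For a parabolic $\phi$-connection over an algebraically closed field, stability
and semistability are both equivalent to the following condition:
\begin{enumerate}
\item[$(*)$] $E_1\cong E_2\cong V$, the lower row is admissible, and
$(s,w)\ne(0,0)$ in {\rm(\ref{eq:normal})}.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that the object is semistable. By (\ref{eq:Delta}), no invariant pair
of line bundles has total degree $\ge0$. Let $P_k\subset E_k$ be the line
subbundle of maximal degree $n_k\ge0$. Then $\phi P_1\subset P_2$, so $\nabla$
induces a linear map $P_1\to(E_2/P_2)\otimes N$. This map is nonzero because
$(P_1,P_2)$ is not invariant. Hence $n_1+n_2\le1$.

If $n_1=1$, then $\phi P_1=0$, and $\nabla$ gives a nonzero linear map
$\cO(-1)\cong P_1\otimes N^{-1}\to E_2$. Pair $P_1$ with the saturation of its
image. If $n_2=1$, then $\phi E_1\subset P_2$, and $\nabla$ gives a nonzero
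linear map $E_1\to(E_2/P_2)\otimes N\cong\cO$. Pair its kernel with $P_2$.
Either pair is invariant of total degree $\ge0$. So $E_1\cong E_2\cong V$ and
$u\ne0$.

If the lower row is not admissible, then $h=0$ and $p=cu$ for some
$c:L\to\cO$. Let $G\subset V$ be the graph of $c$. The second component of
$\nabla$ is the linear map $u\cdot(1,-c)$. Thus $(G,\cO)$ is invariant, and (c)
gives $l_j=G|_{t_j}$ whenever $t_j\ne q$. By (\ref{eq:eps}),
$\Delta(G,\cO)=\varepsilon(G)>0$, a contradiction. Finally, if $s=0$ and $w=0$,
then $(V,L)$ is invariant and $\Delta(V,L)=\Gamma-\frac12>0$. This proves $(*)$.

Conversely, assume $(*)$, and let $(G_1,G_2)\neq(0,0),(V,V)$ be an invariant
pair for (\ref{eq:normal}). We show that $\Delta<0$. Every line subbundle of
$V$ other than $\cO$ has negative degree.

If $r_1<r_2$, the sum over $k$ in (\ref{eq:Delta}) is at most $\frac12$, so
$\Delta<1-\Gamma<0$.

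Let $r_1=r_2=1$. If $G_1=\cO$, then $G_2\ne\cO$ since $u\neq0$. Moreover $G_1$
contains $l_j$ only if $u_j=0$, which holds for at most one $j$. So
$\Delta\le\varepsilon(G_1)<0$. If $G_1\ne\cO$, then $\Delta\ge0$ would force
$\deg G_1=-1$ and $G_2=\cO$. Then $G_1$ is the graph of some $c:L\to\cO$, and
invariance gives $h=0$ and $p=cu$, contrary to admissibility.

The case $r_1>r_2$ does not occur, because it forces $(s,w)=(0,0)$. Indeed, if
$h=0$, then $\nabla$ is linear and has a kernel, so $sp^2+uw=0$. Evaluating at
$q$ gives $s=0$, and then $w=0$. If $h\ne0$, the fact that $\phi|_{G_1}$ has a
kernel gives $s=0$ and $\cO\subset G_1$. Since $\nabla(1,0)=(0,u)$, we get
$L\subset G_2$. Hence $(G_1,G_2)=(V,L)$ and $w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(1) In a stable family, $E_1$ and $E_2$ are isomorphic to $V$ on each fiber.
Since $H^1(V^\vee\otimes V)=0$, such isomorphisms extend locally on the base,
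by cohomology and base change. The lower row is admissible by Proposition
\ref{prop:stable}, and it is well defined up to (\ref{eq:equiv}). So it defines
a morphism $\oM\to\Sigma$.

Fix a chart $W$, with triple $(u,p,h)$ and index $i$, and a morphism $U\to W$.
By (\ref{eq:equiv}), a family lying over this morphism can locally be written
with lower row equal to the pull-back of $(u,p,h)$. Since $N\otimes L^{-1}$ has
degree $3$, the residues $w_1,\dots,w_4$ are linear coordinates on its space of
sections. Lemma \ref{lem:normal} and Proposition \ref{prop:stable} now show
that an element of $\oM(U)$ over $U\to W$ is the same as a collection of points
\[
 [s:w_1:\dots:w_4]\in\BP^4(U),\qquad l_j=[x_j:y_j]\in\BP^1(U)
\]
satisfying (c). By (\ref{eq:res}), this condition is
\[
 u_jx_j=p_j^-y_j,\qquad s\,p_j^+x_j+w_jy_j=0\qquad(1\le j\le4).
\]
For $j\ne i$ the function $u_j$ is a unit, and these equations just say that
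$l_j=[p_j^-:u_j]$ and $w_j=-s\,p_j^+p_j^-/u_j$. There remain the two points
$[x_i:y_i]$ and $[s:w_i]$ of $\BP^1(U)$, subject to the equations
(\ref{eq:blow}). By Lemma \ref{lem:chart}, $\oM$ and $\oS$ are isomorphic
over $W$.

On an overlap $W\cap W'$, two such isomorphisms differ by an automorphism of
$\oS|_{W\cap W'}$ over $W\cap W'$. It is the identity, because $\oS\to\Sigma$
is a birational morphism of varieties. Hence the isomorphisms glue.

(2) Where $\phi$ is invertible, it identifies $E_1$ with $E_2$, and the object
is a parabolic connection. We only have to compare the two notions of
stability. Stability as a $\phi$-connection includes the inequalities
$\Delta(G,G)<0$. Conversely, take an $\balpha'/2$-stable connection on $E$. The
line subbundle $P\subset E$ of maximal degree $n\ge0$ has $\Delta(P,P)>0$, so
the map $P\to(E/P)\otimes N$ is nonzero. Thus $2n\le1$, $E\cong V$ and
$u\ne0$. As $\phi=\mathrm{id}$, we have $h=s=1$, and $(*)$ holds.

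(3) By (\ref{eq:normal}), $\wedge^2\phi=sh^2$. Over a chart, $h=0$ defines
$D_0$, the equation $s=0$ defines $D_i$, and the other $D_j$ are absent. So
$\cY=2D_0+D_1+\dots+D_4$, and Lemma \ref{lem:op} completes the proof. \qed

\section{The anti-canonical system and the order of the blowings-up}
\label{sec:compl}

Let $\oS'$ be the family obtained by blowing up the $b_i^+$ first. It is the
pull-back of $\oS$ by the involution of $\Lambda_4$ that exchanges
$\lambda_i^+$ and $\lambda_i^-$ for all $i$. The two families have the same
fiber over every point, and they coincide over the open set where
$\lambda_i^+\ne\lambda_i^-$ for all $i$.

Let $S$ be a fiber of either family. Let $F$ be the class of the ruling, put
$H=D_0+2F$, and let $C_i^\pm$ be the total transform of the exceptional curve
belonging to $b_i^\pm$. These classes form a basis of $\Pic S$, and
$D_i=F-C_i^+-C_i^-$. The classes orthogonal to $D_0,\dots,D_4$ are
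\[
 \xi=nH-\sum_i(m_i^+C_i^++m_i^-C_i^-),\qquad m_i^++m_i^-=n .
\]
For such a class put
\[
 \chi(\xi)=\sum_i(m_i^+\lambda_i^++m_i^-\lambda_i^-)
 =m_4^-+\sum_i(m_i^+-m_i^-)\lambda_i .
\]
As an affine function of $\blambda$, $\chi(\xi)$ determines $\xi$. The map
$\chi$ is a form of the period map used by Sakai \cite{S}. The next lemma and
its corollary are well known (cf.\ \cite{S}, \cite{STT}).

\begin{Lemma}\label{lem:period}
If $\xi$ is the class of an effective divisor $Q$ on $S$ that does not contain
$D_0$, then $\chi(\xi)$ vanishes at the parameter $\blambda$ of $S$.
\end{Lemma}

\begin{proof}
Since $Q\cdot D_0=0$, the divisor $Q$ misses $D_0$. It therefore contains no
$D_i$, and so misses every $D_i$. Its push-forward to $\Sigma_2$ has an
equation $z^n+\eta z^{n-1}+\dots=0$ in the total space of $N$, with
$\eta\in H^0(N)$ (take $\eta=0$ if $n=0$). The pull-back of this divisor is
$Q+\sum(m_i^+C_i^++m_i^-C_i^-)$, which cuts out $m_i^+b_i^++m_i^-b_i^-$ on
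$D_i\cong F_i$. Summing the roots gives
$-\res_{t_i}\eta=m_i^+\lambda_i^++m_i^-\lambda_i^-$. Now apply the residue
theorem.
\end{proof}

\begin{Corollary}\label{cor:unique}
The divisor $Y$ is the only member of $|-K_S|$, and no multiple of $Y$ is a
fiber of a morphism $S\to\BP^1$.
\end{Corollary}

\begin{proof}
The class of $Y$ is $2H-\sum(C_i^++C_i^-)$, so $\chi(mY)=m$. Hence every member
of $|mY|$ contains $D_0$ for $m\ge1$, which proves the second claim. Since
$(Y-D_0)\cdot D_i=-1$, a member of $|Y|$ also contains $D_1,\dots,D_4$. What is
left is linearly equivalent to $D_0$, hence equal to $D_0$.
\end{proof}

\begin{Proposition}\label{prop:order}
The families $\oS$ and $\oS'$ are not isomorphic over $T_4\times\Lambda_4$.
\end{Proposition}

\begin{proof}
Our basis of $\Pic S$ comes from line bundles on the total spaces. An
isomorphism $\oS\to\oS'$ would therefore induce an isometry $\psi$ of this
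lattice that is independent of $(\bt,\blambda)$. By Corollary \ref{cor:unique},
it preserves $Y$ and permutes the $D_j$.

Put $\xi_i=C_i^--C_i^+$, so that $\chi(\xi_i)=\lambda_i^+-\lambda_i^-$. Over
the hyperplane $\lambda_i^+=\lambda_i^-$, the strict transform of the first
exceptional curve over $t_i$ misses $Y$. Its class is $\xi_i$ in $\oS$ and
$-\xi_i$ in $\oS'$. By Lemma \ref{lem:period}, $\chi(\psi\xi_i)$ vanishes on
this hyperplane. So $\psi\xi_i$ is proportional to $\xi_i$, and equals
$\pm\xi_i$. Both $\psi\xi_i$ and $-\xi_i$ are effective on these fibers of
$\oS'$, whence $\psi\xi_i=-\xi_i$.

The classes $R^\pm=H-\sum C_i^\pm$ satisfy $2R^\pm=Y\pm\sum\xi_i$. Hence
$\psi R^+=R^-$. Choose $\blambda$ with $\sum\lambda_i^+=0$ and
$\lambda_i^+\ne\lambda_i^-$ for all $i$. There is a section of $N$ with
residues $\lambda_i^+$, and the strict transform of its graph has class $R^+$
and misses $Y$. Lemma \ref{lem:period}, applied to the image of this curve,
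gives $\chi(R^-)=0$. But $\chi(R^-)=\sum\lambda_i^-=1$.
\end{proof}

\begin{Remark}
The order of the blowings-up in Theorem \ref{thm:main} is thus forced. The
statement in \cite[\S4.1]{IIS2} holds word for word if the minus sign is given
to the exponent $\lambda_i$ on $l_i$, which is the convention of
\cite[\S2]{LSS}.
\end{Remark}

\end{document}
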